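\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb{CP}}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Q{\mathcal Q}
\def\V{\mathcal V}
\def\T{\mathcal T}
\def\O{\mathcal O}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{A short proof of the Chen--Sun theorem on tangent cones of Hermitian-Yang-Mills connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
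Chen and Sun described the analytic tangent cone of an admissible Hermitian-Yang-Mills connection on an arbitrary reflexive sheaf, including its blow-up cycle, in algebraic terms. We give a short proof of their theorem, using the vanishing orders of finitely many holomorphic sections and of their exterior products.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be the unit ball in $\C^n$, $n\geq 2$, with a K\"ahler form $\omega$ normalized to be Euclidean at $0$. Let $\E$ be a reflexive sheaf of rank $r$ near $\overline B$, and let $H$ be an \emph{admissible Hermitian-Yang-Mills (HYM) metric} on $\E$. Thus $H$ is a smooth metric off the singular set $\Sing(\E)$, which has codimension at least $3$, and its Chern connection $A$ satisfies
$$\sqrt{-1}\Lambda_\omega F_A=c\cdot\Id,\qquad |F_A|\in L^2_{loc}(B)$$
for a constant $c$. There are two ways to extract a homogeneous object from these data at $0$.

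The analytic way is to pull $A$ back by dilations $z\mapsto\lambda_jz$ with $\lambda_j\to0$. A subsequence converges, off a subvariety, to an admissible HYM connection $A_\infty$ on a reflexive sheaf $\E_\infty$ over $\C^n$. The energy lost in the limit is recorded by an effective codimension $2$ cycle $\Sigma_b^{an}$ on $\P^{n-1}$. The pair $(A_\infty,\Sigma_b^{an})$ is an \emph{analytic tangent cone}. The construction leaves open whether it depends on the sequence.

The algebraic way uses the blow-up $p:\widehat B\to B$ of the origin, with exceptional divisor $D=\P^{n-1}$. An \emph{extension} of $\E$ is a reflexive sheaf $\widehat\E$ on $\widehat B$ identified with $p^*\E$ off $D$. Its restriction $\underline{\widehat\E}$ to $D$ is torsion-free, and is called an \emph{algebraic tangent cone}. The extension is \emph{optimal} if the extreme Harder-Narasimhan slopes satisfy
$$\mu_{\max}(\underline{\widehat\E})-\mu_{\min}(\underline{\widehat\E})<1.$$
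Take an optimal extension, and let $\Gr^{HNS}(\underline{\widehat\E})$ be the graded sheaf of a Harder-Narasimhan-Seshadri filtration. Write $\pi:\C^n\setminus\{0\}\to\P^{n-1}$ for the projection and $\psi:\C^n\setminus\{0\}\to\C^n$ for the inclusion, and set
$$\underline\G:=(\Gr^{HNS}(\underline{\widehat\E}))^{**},\qquad \G^{alg}:=\psi_*\pi^*\underline\G,\qquad \underline\T:=\underline\G/\Gr^{HNS}(\underline{\widehat\E}).$$
Let $\Sigma_b^{alg}$ be the codimension $2$ support cycle of $\underline\T$. By \cite{CS3,BTT}, both $\G^{alg}$ and $\Sigma_b^{alg}$ depend only on the stalk $\E_0$. The sheaf $\G^{alg}$ carries a natural HYM cone connection, recalled in Section \ref{s:an}.

The purpose of this paper is to give a new proof of the following result.

\begin{thm}[Chen--Sun \cite{CS4}]\label{main}
The analytic tangent cone $(A_\infty,\Sigma_b^{an})$ of $A$ at $0$ is unique, and it depends only on $\E_0$. More precisely:
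\begin{itemize}
\item[(I)] There is an isomorphism $\G^{alg}\cong\E_\infty$ which carries the HYM cone connection to $A_\infty$. In particular $\Sing(A_\infty)=\Sing(\G^{alg})$.
\item[(II)] $\Sigma_b^{an}=\Sigma_b^{alg}$.
\end{itemize}
\end{thm}

Special cases with isolated singularities were treated in \cite{JSW,CS1,CS2}. The general proof in \cite{CS4} filters all sections of $\E$ by their vanishing order with respect to $H$. It shows that the graded module is finitely generated, builds an extension from it, and proves optimality with the help of the dual sheaf. It then compares the analytic limit with a limit in a Quot scheme. The conclusion comes from the moduli theory of \cite{GT,GSTW} and the singular Bott-Chern formula of \cite{SW}.

We go in the opposite direction, and need none of these steps. We start from an optimal extension, whose existence is elementary, and lift finitely many sections from $D$.
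\begin{enumerate}[(1)]
\item Stability bounds the vanishing orders of the lifts from below by the slopes. The determinant forces equality, both for a frame $e_1,\dots,e_r$ adapted to the filtration and for all the products $e_1\wedge\dots\wedge e_q$.
\item Equality makes the rescaled limits of suitable exterior products parallel. So the Gram-Schmidt process, applied to an adapted frame, converges to a parallel isometry $\G^{alg}\to\E_\infty$. This is (I).
\item The Gram-Schmidt process preserves the homotopy class of a frame. Both multiplicities in (II) can be read from such a class on a linking $3$-sphere, so they agree.
\end{enumerate}

Several ingredients come from earlier work. The degree function and the convexity argument of Section \ref{s:degree} are due to Chen and Sun \cite{CS1}, following \cite{DS}. Turning limits of sections into maps out of stable sheaves is the method of \cite{CS1,CS4}, in the spirit of \cite{Don}. Pointwise orthogonal projection was introduced in \cite{CS2}. There it needs a separate convexity theorem on regions from which the high curvature set has been removed. We avoid this by expressing the projections through exterior products, which are holomorphic on the whole ball. Using the determinant to make a one-sided estimate two-sided is a familiar device; see for instance \cite{Sim}. Step (3) combines the slicing argument of \cite{SW} with the difference construction of Atiyah and Hirzebruch \cite{AH}. Among recent related works, which we do not use, Hada \cite{Hada} constructs optimal extensions for quasi-regular valuations, and Zhou \cite{Zhou} identifies bubbling multiplicities algebraically for general sequences on K\"ahler surfaces.

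Apart from classical facts, we quote only Theorems \ref{BS} and \ref{compact}, which are already needed to define the objects in Theorem \ref{main}. Section \ref{s:prelim} contains the preliminaries. Step (1) is carried out in Section \ref{s:three}, and steps (2) and (3) in Section \ref{s:four}.

\medskip
\noindent\textbf{Remark on notations}: As in \cite{CS4}, underlined sheaves live on $\P^{n-1}$ and sheaves with a hat live on $\widehat B$. Stability means slope stability for $\O(1)$, and codimension means complex codimension. Exterior powers and tensor products of reflexive sheaves are replaced by their double duals. We write $B_\rho=\{|z|<\rho\}$, and $\lambda^*$ for pull-back by $z\mapsto\lambda z$.

\section{Preliminaries}\label{s:prelim}

\subsection{Analytic tangent cones}\label{s:an}

\begin{thm}[Bando--Siu \cite{BS}]\label{BS}\
\begin{enumerate}[(1)]
\item Suppose a reflexive sheaf has a HYM metric with locally square integrable curvature, defined off an analytic set of codimension at least $2$. Then the metric extends smoothly to the locally free locus, and holomorphic sections have locally bounded norm.
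\item A reflexive sheaf on $\P^{n-1}$ has an admissible HYM metric, for the Fubini-Study form, if and only if it is polystable. Its holomorphic sections then vanish if the slope is negative, and are parallel if the slope is zero.
\end{enumerate}
\end{thm}

Let $\underline\F$ be a polystable reflexive sheaf of slope $\mu$, with an admissible HYM metric $\underline H$. Its \emph{cone} is $\F=\psi_*\pi^*\underline\F$, with the metric $|z|^{2\mu}\pi^*\underline H$ and the corresponding Chern connection. Twisting $\underline\F$ by $\O(k)$ leaves the cone unchanged. A \emph{HYM cone} is a finite direct sum of such cones. For example, $\G^{alg}$ is a HYM cone, and so is any exterior power of a HYM cone.

Given a HYM cone $\V$ and $\beta\in\mathbb R$, collect the summands whose slope is congruent to $\beta$ modulo $\Z$, and twist each to have slope $\beta$. Call their sum $\underline\V^\beta$. It is zero if $\beta$ is irrational. A section of $\V$ is \emph{homogeneous of degree $\beta$} if it is the pull-back of a holomorphic section of $\underline\V^\beta$.

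For a non-zero holomorphic section $t$ of a sheaf with a metric, we put
$$\|t\|_\rho^2:=\rho^{-2n}\int_{B_\rho}|t|^2,\qquad N_t(\rho):=\log_2\frac{\|t\|_\rho}{\|t\|_{\rho/2}},$$
using Lebesgue measure. Note that $\|\lambda^*t\|_\rho=\|t\|_{\lambda\rho}$.

\begin{lem}[cf.\ \cite{CS1}]\label{convex}
Let $t\neq0$ be a holomorphic section of a HYM cone over $B_R$, with $\|t\|_R<\infty$. Then either $N_t$ is strictly increasing on $(0,R]$, or $t$ is homogeneous of some rational degree $\beta$ and $N_t\equiv\beta$.
\end{lem}

\begin{proof}
Laurent expansion along the fibers of $\pi$ writes $t$ as a sum of homogeneous sections $t_\beta$ of distinct degrees. They are orthogonal on every orbit of the circle action, so $\|t\|_\rho^2=\sum_\beta\|t_\beta\|_1^2\rho^{2\beta}$. The logarithm of this sum is strictly convex in $\log\rho$, unless there is only one term.
\end{proof}

Let $Z(\E)\subset\C^n$ be the tangent cone at $0$ of the set $\Sing(\E)$. It has codimension at least $3$, and a compact set disjoint from it misses $\Sing(\lambda^*\E)$ for small $\lambda$. The next theorem combines Uhlenbeck compactness with \cite[Theorem 4.3.3, Lemma 5.3.1]{Tian}, \cite{BS} and \cite[Theorem 2.23]{CS1}.

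\begin{thm}\label{compact}
Every sequence $\lambda_j\to0$ has a subsequence for which there are a HYM cone $(\E_\infty,A_\infty)$ and a $\C^*$ invariant algebraic set $Z\supset Z(\E)\cup\Sing(\E_\infty)\cup\{0\}$, of codimension at least $2$, with the following properties.
\begin{enumerate}[(1)]
\item There are smooth unitary isomorphisms $P_j:\lambda_j^*\E\to\E_\infty$, defined on open sets exhausting $\C^n\setminus Z$, under which $A_j:=\lambda_j^*A$ converges to $A_\infty$ in $C^\infty_{loc}$.
\item As currents away from $Z(\E)\cup\{0\}$,
\begin{equation}\label{current}
\Theta_j:=\frac{1}{8\pi^2}\big(\Tr(F_{A_j}\wedge F_{A_j})-\Tr(F_{A_\infty}\wedge F_{A_\infty})\big)\longrightarrow\sum_k m_k[\Gamma_k].
\end{equation}
Here the $m_k$ are positive integers, and the $\Gamma_k\subset Z$ are the cones over irreducible codimension $2$ subvarieties $\underline\Gamma_k\subset\P^{n-1}$.
\end{enumerate}
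\end{thm}

The number $m_k$ is also the density along $\Gamma_k$ of the defect measure of $|F_{A_j}|^2/8\pi^2$. By definition $\Sigma_b^{an}=\sum m_k[\underline\Gamma_k]$, and we write $m^{an}(\underline\Gamma)\geq0$ for the coefficient of $\underline\Gamma$ in this cycle. By Theorem \ref{BS}(1), the set $\Sing(A_\infty)$ of non-removable singularities of $A_\infty$ is $\Sing(\E_\infty)$.

\subsection{Algebraic tangent cones}\label{s:alg}

We recall the short proof of the following fact.

\begin{lem}[\cite{CS3}]
An optimal extension exists.
\end{lem}

\begin{proof}
Extensions exist, for example $(p^*\E)^{**}$. The number $\mu_{\max}-\mu_{\min}$ lies in $\frac1{r!}\Z_{\geq0}$, so some extension $\widehat\E$ minimizes it. Suppose the minimum is at least $1$, and let $\underline\F\subset\underline{\widehat\E}$ be the maximal destabilizing subsheaf. The kernel $\widehat\E'$ of $\widehat\E\to\underline{\widehat\E}/\underline\F$ is reflexive, since the quotient is pure of codimension $1$. There is an exact sequence
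$$0\to(\underline{\widehat\E}/\underline\F)(1)\to\widehat\E'|_D\to\underline\F\to0.$$
So the Harder-Narasimhan slopes of $\widehat\E'|_D$ lie in $[\mu_{\min}+1,\mu_{\max}+1)$. This contradicts minimality.
\end{proof}

From now on we fix any optimal extension $\widehat\E$ and any Harder-Narasimhan-Seshadri filtration
$$0=\underline\E_0\subset\underline\E_1\subset\dots\subset\underline\E_m=\underline{\widehat\E}.$$
The quotients $\underline\E_i/\underline\E_{i-1}$ are torsion-free and stable, and their slopes satisfy
\begin{equation}\label{optimal}
\mu_1\geq\dots\geq\mu_m>\mu_1-1.
\end{equation}
Put $\underline\Q_i=(\underline\E_i/\underline\E_{i-1})^{**}$ and let $\Q_i$ be its cone, so that $\G^{alg}=\bigoplus_i\Q_i$.

For an irreducible subvariety $\underline\Gamma$ of codimension $2$ in $D$, the coefficient $m^{alg}(\underline\Gamma)$ of $\Sigma_b^{alg}$ is the length of $\underline\T$ at the generic point of $\underline\Gamma$. So near a general point of $\underline\Gamma$, the sheaf $\underline\T$ has a filtration with $m^{alg}(\underline\Gamma)$ quotients, each isomorphic to $\O_{\underline\Gamma}$. Equivalently, $m^{alg}(\underline\Gamma)$ is the dimension of the space of sections of $\underline\T$ on a general transverse slice.

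Replacing $\widehat\E$ by $\widehat\E(-kD)$ twists the filtration by $\O(k)$. This affects neither \eqref{optimal} nor $\G^{alg}$ and $\Sigma_b^{alg}$. By the Grauert-Remmert vanishing theorem \cite{GR}, $R^1p_*(\widehat\E(-kD))$ vanishes at $0$ for all large $k$. After a twist we may therefore assume that each $\underline\E_i$ is globally generated, and that every section of $\underline{\widehat\E}$ lifts to a section of $\widehat\E$ near $D$. Choosing the lifts linearly, we get finite dimensional spaces of sections of $\widehat\E$ near $D$,
$$0=W_0\subset W_1\subset\dots\subset W_m,$$
such that restriction to $D$ is an isomorphism $W_i\cong H^0(D,\underline\E_i)$, written $s\mapsto\underline s$. Since $\E$ is reflexive, Hartogs' theorem also makes each $W_i$ a subspace of the stalk $\E_0$.

\subsection{Frames over a three-sphere}\label{s:frames}

This subsection is needed only in Section \ref{s:cycle}. Let $\Delta\subset\C^2$ be a closed ball and $Y$ a closed polydisc (possibly a point), both centered at $0$. Put $U=\Delta\times Y$, with coordinates $(u,y)$, and $S=\partial\Delta\times\{0\}$. Sheaves on $U$ are understood to be defined near $U$.

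A continuous map $S\to GL_k(\C)$ has a \emph{degree} in $\pi_3(GL_\infty(\C))\cong\Z$, which is additive under products and block sums. A vector bundle on $U$ has a continuous frame over $U$, unique up to homotopy. Using such frames, we define $\deg\tau$ for a frame $\tau$ given only over $S$. In the same way we define $\deg P$ for an isomorphism $P$, given only over $S$, between two bundles on $U$.

The following is a form of \cite[Lemma 4.1]{SW}.

\begin{lem}\label{slice}
In the setting of Theorem \ref{compact}, let $\Gamma$ be the cone over an irreducible codimension $2$ subvariety $\underline\Gamma$. Let $U=\Delta\times Y$ be a coordinate neighborhood in $\C^n\setminus\{0\}$ which misses $Z(\E)\cup\Sing(\E_\infty)$ and satisfies $Z\cap U\subset\Gamma\cap U=\{0\}\times Y$. Then $m^{an}(\underline\Gamma)=|\deg(P_j|_S)|$ for all large $j$.
\end{lem}

\begin{proof}
For large $j$ the form $\Theta_j$ is smooth and closed on $U$, and it tends to zero locally uniformly on $\{u\neq0\}$. Put $I_j(y)=\int_{\Delta\times\{y\}}\Theta_j$. By Stokes' theorem the oscillation of $I_j$ on $Y$ tends to zero. Test \eqref{current} against the product of a cut-off function in $u$ and a compactly supported top degree form of integral one in $y$. This gives $I_j(0)\to m^{an}(\underline\Gamma)$.

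Now glue the restrictions of $\lambda_j^*\E$ and $\E_\infty$ to $\Delta\times\{0\}$ along $S$ by $P_j$. The result is a bundle on $S^4$ with $c_2=\pm\deg(P_j|_S)$. Near $S$ the two connections differ by $o(1)$ in $C^1$. Interpolating between them, the Chern-Weil formula gives $I_j(0)=\pm\deg(P_j|_S)+o(1)$.
\end{proof}

Next we extend the degree of a frame to coherent sheaves, following \cite{AH}. A \emph{framed sheaf} $(\F,\tau)$ is a coherent sheaf $\F$ on $U$ which is locally free near $S$, together with a continuous frame $\tau$ of $\F|_S$. If $\F$ vanishes near $S$, the frame is empty and we omit it.

\begin{lem}\label{kappa}
One can assign an integer $\kappa(\F,\tau)$ to each framed sheaf so that the following hold.
\begin{enumerate}[(1)]
\item If $\F$ is locally free on $U$, then $\kappa(\F,\tau)=\deg\tau$.
\item If $0\to\F'\to\F\to\F''\to0$ is exact and $\tau$ consists of $\tau'$ and a lift of $\tau''$, then $\kappa(\F,\tau)=\kappa(\F',\tau')+\kappa(\F'',\tau'')$.
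\item $\kappa(\O_{\{u=0\}})=\pm1$.
\item Let $\widehat\F$ be a torsion-free sheaf on $\{\zeta\in\C:|\zeta|\leq\epsilon\}\times U$ which is locally free near $[0,\epsilon]\times S$, and let $\tau$ be a continuous frame on $[0,\epsilon]\times S$. Then $\kappa$ of the restriction of $(\widehat\F,\tau)$ to $\{\zeta=\lambda\}$ is independent of $\lambda\in[0,\epsilon]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(C,\partial)$ be a bounded exact complex of framed vector bundles on $S$. Choose a contraction $h$, so that $\partial h+h\partial=1$. Then $(\partial+h)^2=1+h^2$ is unipotent, and $\partial+h:C_{even}\to C_{odd}$ is invertible. Its degree $[C]$ is independent of $h$, because contractions form a convex set. Shifting $C$ by one changes the sign of $[C]$. Also $[C]$ is additive in short exact sequences of such complexes, with frames related as in (2). Indeed such a sequence splits, and the given frames differ from the split ones by unipotent triangular matrices.

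By Cartan's Theorem A and the syzygy theorem, $\F$ has a finite resolution $L_\bullet$ by holomorphic vector bundles on $U$. Frame these bundles over $U$. Let $C$ be the restriction to $S$ of the augmented complex $L_\bullet\to\F$, with $(\F,\tau)$ placed in degree $0$, and define $\kappa(\F,\tau)=[C]$.

If $L'_\bullet$ is another resolution, Theorem B provides a chain map $L_\bullet\to L'_\bullet$ covering $\Id_\F$. The mapping cone of $C\to C'$ has class $[C']-[C]$. It contains the mapping cone of $\Id_\F$, which has class zero. The quotient is a shift of the mapping cone of $L_\bullet\to L'_\bullet$. This complex is exact and framed on all of the contractible set $U$, so it also has class zero. Hence $\kappa$ is well defined.

For (1), resolve $\F$ by itself. For (2), use the horseshoe lemma. For (3), the Koszul resolution gives, up to homotopy, the matrix
$$\begin{pmatrix}u_1&u_2\\-\bar u_2&\bar u_1\end{pmatrix},$$
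which generates $\pi_3$. For (4), take a finite locally free resolution of $\widehat\F$. Since $\zeta-\lambda$ is not a zero divisor on $\widehat\F$, it restricts to a resolution on each $\{\zeta=\lambda\}$. The resulting complexes on $S$ depend continuously on $\lambda$.
\end{proof}

\section{Vanishing orders from an optimal extension}\label{s:three}

For the rest of the paper we fix an analytic tangent cone, with $\lambda_j$, $Z$ and $P_j$ as in Theorem \ref{compact}. Passing to a subsequence does not change it. We enlarge $Z$ to contain the cone over the singular set of $\Gr^{HNS}(\underline{\widehat\E})$, which has codimension at least $2$, and put $\Omega=\C^n\setminus Z$. Over $\pi(\Omega)$ the $\underline\E_i$ then form a flag of subbundles.

In Section \ref{s:degree} we define the vanishing order of a section. In Section \ref{s:limit} we compare it with slopes of stable sheaves, and in Section \ref{s:compute} we compute it for the lifted sections.

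\subsection{The degree function}\label{s:degree}

Let $\V$ be a finite direct sum of copies of some $\Lambda^q\E$, and let $\V_\infty$ be the HYM cone formed in the same way from $\E_\infty$. The following is proved in \cite{CS1} for isolated singularities, and is used in general in \cite{CS4}. We include a proof.

\begin{prop}\label{degree}
For each non-zero germ $t\in\V_0$, the limit
$$d(t):=\lim_{\rho\to0}\frac{\log\sup_{B_\rho}|t|}{\log\rho}\in[0,\infty]$$
exists. If $d(t)<\infty$, there are constants $C_j=\lambda_j^{d(t)+o(1)}$ such that a subsequence of $C_j^{-1}P_j\lambda_j^*t$ converges locally uniformly on $\Omega$ to a non-zero homogeneous section of $\V_\infty$ of degree $d(t)$.
\end{prop}

\begin{proof}
The HYM equation gives $\Delta_\omega|t|^2\geq-C|t|^2$ off $\Sing(\E)$. Since $|t|$ is bounded by Theorem \ref{BS}(1), this inequality holds weakly across the analytic set $\Sing(\E)$. The mean value inequality then gives, for $\theta<1$ and all small $\rho$,
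\begin{equation}\label{mean}
\sup_{B_{\theta\rho}}|t|\leq C(\theta)\|t\|_\rho.
\end{equation}
This has the following consequence along any sequence as in Theorem \ref{compact}. Put $t_j=\lambda_j^*t/\|t\|_{\lambda_j}$, and suppose $\|t_j\|_R$ is bounded. By \eqref{mean} and elliptic regularity, a subsequence of $P_jt_j$ converges smoothly on $B_R\setminus Z$. The limit $t_\infty$ is holomorphic, and extends over $B_R$ by reflexivity. As $Z$ has measure zero, bounded convergence and Fatou's lemma give
\begin{equation}\label{norms}
\|t_j\|_\rho\to\|t_\infty\|_\rho\ \text{ locally uniformly in }\rho\in(0,R),\qquad \|t_\infty\|_R\leq\liminf_j\|t_j\|_R.
\end{equation}

\begin{clm}\label{three}
Let $\gamma$ be irrational. For all sufficiently small $\rho$, if $N_t(\rho)\leq\gamma$, then $N_t(\theta\rho)\leq\gamma$ for every $\theta\in[\frac14,\frac12]$.
\end{clm}

Assume the Claim. If $\liminf_{\rho\to0}N_t<\gamma$, iterating it gives $\limsup_{\rho\to0}N_t\leq\gamma$. So $N_t(\rho)$ has a limit $d$, possibly infinite. Summing over dyadic scales gives $\log\|t\|_\rho/\log\rho\to d$. By \eqref{mean}, the limit $d(t)$ exists and equals $d$. It is non-negative because $|t|$ is bounded.

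If $d<\infty$, take $C_j=\|t\|_{\lambda_j}$. Then $\|t_j\|_{2^k}\to2^{kd}$ for every $k\in\Z$. By \eqref{norms}, a diagonal subsequence has a limit on $\C^n$ with $\|t_\infty\|_{2^k}=2^{kd}$ for all $k$. Lemma \ref{convex} shows that $t_\infty$ is homogeneous of degree $d$.
\end{proof}

\begin{proof}[Proof of Claim \ref{three}]
If the Claim fails, there are $\rho_j\to0$ and $\theta_j\to\theta\in[\frac14,\frac12]$ with $N_t(\rho_j)\leq\gamma<N_t(\theta_j\rho_j)$. Apply Theorem \ref{compact} to the sequence $\rho_j$, and use \eqref{norms} with $R=1$. We get a section $t_\infty$ of some HYM cone with $\|t_\infty\|_1\leq1$ and $\|t_\infty\|_{1/2}\geq2^{-\gamma}$. So $t_\infty\neq0$, and
$$N_{t_\infty}(1)\leq\gamma\leq N_{t_\infty}(\theta).$$
By Lemma \ref{convex}, $\gamma$ is rational, a contradiction.
\end{proof}

We set $d(0)=\infty$. Let $T:X\to(\Lambda^q\E)_0$ be a linear map on a finite dimensional vector space, and put $d(T)=\min_{\xi}d(T\xi)$. This is the degree of the tuple formed by the images of a basis. So Proposition \ref{degree} applies to $T$, with the same constants $C_j$ for all $\xi$. For the inclusion of $W_i$ we write $d(W_i)$.

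We also use the vanishing order along a single ray. For $z\in\Omega$, put
$$d_z(t):=\liminf_{\lambda\to0^+}\frac{\log|t(\lambda z)|}{\log\lambda}\ \geq\ d(t).$$
Directly from the definitions,
$$d(t+t')\geq\min\{d(t),d(t')\},\qquad d(t\wedge t')\geq d(t)+d(t'),$$
and the same inequalities hold for $d_z$.

\subsection{Maps out of stable sheaves}\label{s:limit}

The next lemma will be applied twice. We identify a section of a sheaf on $D$ with its pull-back to the cone.

\begin{lem}\label{limit}
Let $\underline\F$ be a stable reflexive sheaf on $D$, with cone $\F$. Let $X$ be a finite dimensional vector space, with linear maps
$$g:X\to H^0(D,\underline\F),\qquad T:X\to(\Lambda^q\E)_0.$$
Assume that over $\pi(\Omega)$ the sheaf $\underline\F$ is locally free and generated by $g(X)$. Assume also that $d(T)<\infty$, and that for all $z\in\Omega$ and $\xi\in X$,
\begin{equation}\label{hyp}
(g\xi)(z)=0\quad\Longrightarrow\quad d_z(T\xi)>d(T).
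\end{equation}
Then $d(T)\geq\mu(\underline\F)$. If equality holds, there are constants $C_j>0$ and a parallel isometric embedding $\phi:\F\to\Lambda^q\E_\infty$ over $\Omega$ such that, along a subsequence,
$$C_j^{-1}P_j\lambda_j^*(T\xi)\to\phi(g\xi)$$
locally uniformly on $\Omega$, for every $\xi\in X$.
\end{lem}

\begin{proof}
Put $\beta=d(T)$ and $\V_\infty=\Lambda^q\E_\infty$. By Proposition \ref{degree}, a subsequence of $C_j^{-1}P_j\lambda_j^*T$ converges to a non-zero linear map $T_\infty:X\to H^0(D,\underline\V_\infty^\beta)$. Since $C_j=\lambda_j^{\beta+o(1)}$, condition \eqref{hyp} gives $(T_\infty\xi)(z)=0$ whenever $z\in\Omega$ and $(g\xi)(z)=0$. Hence $T_\infty=\phi\circ g$ for a non-zero holomorphic bundle map $\phi:\underline\F\to\underline\V_\infty^\beta$ over $\pi(\Omega)$.

The complement of $\pi(\Omega)$ has codimension at least $2$, so $\phi$ extends to a section of the reflexive sheaf $\mathcal Hom(\underline\F,\underline\V_\infty^\beta)$. This sheaf has an induced admissible HYM metric, and its slope is $\beta-\mu(\underline\F)$. By Theorem \ref{BS}(2), we have $\beta\geq\mu(\underline\F)$, and $\phi$ is parallel if equality holds. In that case $\phi^*\phi$ is a parallel, hence holomorphic, endomorphism of the stable sheaf $\underline\F$. So it is a positive constant, which we can make $1$ by rescaling the $C_j$. Both cone metrics carry the same factor $|z|^{2\beta}$, so the pull-back of $\phi$ is again parallel and isometric.
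\end{proof}

\subsection{Degrees of adapted frames}\label{s:compute}

Put $r_i=\rank\underline\E_i$. For $1\leq a\leq r$, let $i(a)$ be the index $i$ with $r_{i-1}<a\leq r_i$, and put $\nu_a=\mu_{i(a)}$. Thus $\nu_1\geq\dots\geq\nu_r$ lists the slopes with multiplicity.

\begin{defi}
An \emph{adapted frame} at $z\in\Omega$ is a tuple $e=(e_1,\dots,e_r)$ with $e_a\in W_{i(a)}$, such that $\underline e_1,\dots,\underline e_r$ form a basis of the fiber of $\underline{\widehat\E}$ at $[z]$.
\end{defi}

Adapted frames exist at every $z\in\Omega$, because the $\underline\E_i$ are globally generated. By Nakayama's lemma such a frame generates the rank $r$ sheaf $\widehat\E$ near $[z]\in\widehat B$, so it is a local basis there.

Suppose $s\in W_m$ and $\underline s([z])=0$. Then the coefficients of $s$ in this basis vanish at $[z]$, so they are $O(\lambda)$ at the point $\lambda z$. Therefore
\begin{equation}\label{gain}
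s\in W_m,\quad\underline s([z])=0\quad\Longrightarrow\quad d_z(s)\geq1+d(W_m).
\end{equation}

\begin{thm}\label{orders}
We have $d(W_i)\geq\mu_i$ for $1\leq i\leq m$. Moreover, every adapted frame satisfies
\begin{equation}\label{wedge}
d(e_1\wedge\dots\wedge e_q)=\nu_1+\dots+\nu_q\qquad(1\leq q\leq r).
\end{equation}
\end{thm}

\begin{proof}
We begin with \eqref{wedge} for $q=r$. Write $e_1\wedge\dots\wedge e_r=f\eta$, where $\eta$ generates the line bundle $\det\E$ near $0$. The metric on $\det\E$ is smooth by Theorem \ref{BS}(1). So $d(f\eta)$ is the usual vanishing order $k$ of $f$ at $0$. As a section of $\det\widehat\E$, the product $e_1\wedge\dots\wedge e_r$ does not vanish identically on $D$. Hence near $D$, $\eta$ is a meromorphic section of $\det\widehat\E$ with divisor $-kD$. Restricting to $D$ gives $\det\underline{\widehat\E}\cong\O(k)$, that is, $k=\nu_1+\dots+\nu_r$.

Degrees are non-negative, so $d(W_i)\leq d(e_1)\leq k$ for $1\leq i\leq m$. Thus
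$$\delta:=\min_{1\leq i\leq m}\big(d(W_i)-\mu_i\big)$$
is finite. Let $i$ be the first index attaining the minimum. We apply Lemma \ref{limit} to the inclusion $T:W_i\to\E_0$ and the natural map $g:W_i\to H^0(D,\underline\Q_i)$. Here $d(T)=\mu_i+\delta$.

To check \eqref{hyp}, suppose $(gs)(z)=0$. Then $s=s'+s''$, where $s'\in W_{i-1}$ and $\underline s''([z])=0$. If $i=1$ then $s'=0$. Otherwise the choice of $i$ gives
$$d_z(s')\geq d(W_{i-1})>\mu_{i-1}+\delta\geq d(T).$$
By \eqref{gain} and optimality \eqref{optimal},
$$d_z(s'')\geq1+\mu_m+\delta>d(T).$$
So the lemma applies and yields $\delta\geq0$. This is the first assertion.

In particular $d(e_a)\geq\nu_a$ for all $a$, which gives ``$\geq$'' in \eqref{wedge}. The opposite inequality follows from
$$d(e_1\wedge\dots\wedge e_q)+\sum_{a>q}\nu_a\leq d(e_1\wedge\dots\wedge e_r)=\sum_{a=1}^r\nu_a.\qedhere$$
\end{proof}

\section{Proof of the main theorem}\label{s:four}

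We prove (I) and (II) for the tangent cone fixed in Section \ref{s:three}. Since that cone was arbitrary, uniqueness follows.

\subsection{The limiting sheaf and connection}

Let $\mathcal U\subset\Omega\times\prod_aW_{i(a)}$ be the open set of pairs $(z,e)$ such that $e$ is an adapted frame at $z$. We associate two more frames to such a pair.
\begin{itemize}
\item Let $\bar e_a$ be the section of $\Q_{i(a)}$ induced by $\underline e_a$. The vectors $\bar e_a(z)$ form a basis of $\G^{alg}$ at $z$.
\item For small $\lambda$, locally uniformly on $\mathcal U$, the vectors $e_a(\lambda z)$ form a basis of $\E$ at $\lambda z$. Let $e_a^\perp(\lambda z)$ be the component of $e_a(\lambda z)$ which is $H$-orthogonal to all $e_b(\lambda z)$ with $i(b)<i(a)$.
\end{itemize}

\begin{prop}\label{GS}
After passing to a subsequence, there are constants $c_{i,j}>0$ and a parallel isometry $\Psi:\G^{alg}\to\E_\infty$ over $\Omega$ such that, for $1\leq a\leq r$,
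\begin{equation}\label{conv}
c_{i(a),j}^{-1}\,P_j\big(e_a^\perp(\lambda_jz)\big)\longrightarrow\Psi\big(\bar e_a(z)\big)
\end{equation}
locally uniformly in $(z,e)\in\mathcal U$.
\end{prop}

Part (I) of Theorem \ref{main} follows at once. Indeed $\Psi$ is holomorphic, because it is parallel. Both sheaves are reflexive and $Z$ has codimension at least $2$, so $\Psi$ extends to an isomorphism over $\C^n$. By continuity it identifies the metrics and the connections on the whole locally free locus.

\begin{proof}[Proof of Proposition \ref{GS}]
We construct $\Psi$ one summand at a time. Fix $i$, and put
$$q=r_{i-1},\qquad\G'=\Q_1\oplus\dots\oplus\Q_{i-1}.$$
Suppose we have a parallel isometric embedding $\Psi:\G'\to\E_\infty$ and constants $c_{l,j}$, $l<i$, such that \eqref{conv} holds for $a\leq q$. For $i=1$ nothing is assumed, and empty products below are equal to $1$.

\begin{clm}\label{plucker}
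Along a subsequence, there are constants $C_j>0$ and a parallel isometric embedding $\phi:\det\G'\otimes\Q_i\to\Lambda^{q+1}\E_\infty$ over $\Omega$ such that, whenever $i(a)=i$,
$$C_j^{-1}P_j\big((e_1\wedge\dots\wedge e_q\wedge e_a)(\lambda_jz)\big)\longrightarrow\phi\big((\bar e_1\wedge\dots\wedge\bar e_q)\otimes\bar e_a\big)(z)$$
locally uniformly on $\mathcal U$.
\end{clm}

Assume the Claim. Put $b_j=\prod_{b\leq q}c_{i(b),j}$ and $c_{i,j}=C_j/b_j$. For $a$ with $i(a)=i$, consider
$$w_j=b_j^{-1}P_j\big((e_1\wedge\dots\wedge e_q)(\lambda_jz)\big),\qquad v_j=c_{i,j}^{-1}P_j\big(e_a^\perp(\lambda_jz)\big).$$
We have $e_1\wedge\dots\wedge e_q=e_1^\perp\wedge\dots\wedge e_q^\perp$, so by induction
$$w_j\to w:=\Psi\bar e_1(z)\wedge\dots\wedge\Psi\bar e_q(z)\neq0.$$
The sequence in the Claim is $w_j\wedge v_j$. Since $v_j$ is orthogonal to the $q$-plane defined by $w_j$, it is recovered by contraction:
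$$v_j=|w_j|^{-2}\,(w_j\wedge\cdot\,)^*(w_j\wedge v_j).$$
Hence $v_j$ converges, locally uniformly on $\mathcal U$. The limit $v$ lies in the parallel subbundle $\mathcal K:=\Psi(\G')^\perp$, and
\begin{equation}\label{factor}
w\wedge v=\phi\big((\bar e_1\wedge\dots\wedge\bar e_q)\otimes\bar e_a\big)(z).
\end{equation}
Letting $z$ and $a$ vary, we see that $\phi$ factors through the parallel isometric embedding
$$\det\G'\otimes\mathcal K\to\Lambda^{q+1}\E_\infty,\qquad\ell\otimes v\mapsto(\Lambda^q\Psi)(\ell)\wedge v.$$
Cancelling the line bundle $\det\G'$ gives a parallel isometric embedding $\Q_i\to\mathcal K$. We use it to define $\Psi$ on $\Q_i$. Then \eqref{factor} says that $v=\Psi\bar e_a(z)$, which is \eqref{conv}.

After $m$ steps $\Psi$ is defined on $\G^{alg}$. It is onto because the ranks agree.
\end{proof}

\begin{proof}[Proof of Claim \ref{plucker}]
The reflexive sheaf $\underline\F=\det\underline\E_{i-1}\otimes\underline\Q_i$ is stable, of slope
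$$\beta:=\nu_1+\dots+\nu_{q+1}.$$
Since $\det\underline\E_{i-1}=\bigotimes_{l<i}\det\underline\Q_l$, its cone is $\det\G'\otimes\Q_i$. Let $X=\Lambda^qW_{i-1}\otimes W_i$. For $\xi=(s_1\wedge\dots\wedge s_q)\otimes s$, define
$$T\xi=s_1\wedge\dots\wedge s_q\wedge s\in(\Lambda^{q+1}\E)_0,$$
and let $g\xi\in H^0(D,\underline\F)$ be the image of $(\underline s_1\wedge\dots\wedge\underline s_q)\otimes\underline s$. By \eqref{wedge}, $d(T)\leq\beta$. It therefore suffices to verify \eqref{hyp}: Lemma \ref{limit} then gives $d(T)=\beta$, and its equality case is the Claim.

Fix $z\in\Omega$ and an adapted frame $e$ at $z$. Call $s\in W_m$ \emph{null} if $\underline s([z])=0$. By Theorem \ref{orders}, \eqref{gain} and \eqref{optimal},
\begin{equation}\label{null}
d_z(e_a)\geq\nu_a,\qquad d_z(s)\geq1+\mu_m>\nu_1\quad\text{for null }s.
\end{equation}
By adding null sections, complete $e_1,\dots,e_q$ to a basis of $W_{i-1}$, and $e_1,\dots,e_{r_i}$ to a basis of $W_i$. The induced basis of $X$ has three kinds of elements.
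\begin{enumerate}[(a)]
\item The elements $(e_1\wedge\dots\wedge e_q)\otimes e_a$ with $q<a\leq r_i$. Their images under $g$ form a basis of the fiber of $\underline\F$ at $[z]$.
\item The elements $(e_1\wedge\dots\wedge e_q)\otimes e_a$ with $a\leq q$. They are killed by both $g$ and $T$.
\item The elements $\xi$ obtained from those in (a) or (b) by replacing at least one factor by a null section. They satisfy $(g\xi)(z)=0$. Before the replacement, the lower bounds \eqref{null} for the factors add up to at least $\beta$. Each replacement strictly increases this sum, so $d_z(T\xi)>\beta$.
\end{enumerate}
The kernel of $\xi\mapsto(g\xi)(z)$ is thus spanned by the elements in (b) and (c). On this kernel $d_z(T\xi)>\beta\geq d(T)$, as required.
\end{proof}

\subsection{The analytic blow-up cycle}\label{s:cycle}

Part (II) of Theorem \ref{main} is the following statement.

\begin{prop}
If $\underline\Gamma$ is an irreducible subvariety of codimension $2$ in $D$, then $m^{an}(\underline\Gamma)=m^{alg}(\underline\Gamma)$.
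\end{prop}

\begin{proof}
The sets $\Sing(\underline\G)$ and $\pi(Z(\E)\setminus\{0\})$ have codimension at least $3$ in $D$. So a general point of $\underline\Gamma$ has a coordinate neighborhood $U=\Delta\times Y$ in $D$, as in Section \ref{s:frames}, with the following properties:
\begin{itemize}
\item $U$ misses these two sets;
\item $\underline\Gamma\cap U=\{0\}\times Y$ and $U\setminus\underline\Gamma\subset\pi(\Omega)$;
\item $\underline\T|_U$ has a filtration with $m^{alg}(\underline\Gamma)$ quotients, each isomorphic to $\O_{\underline\Gamma}$;
\item $\pi$ has a holomorphic section $\sigma$ over $U$.
\end{itemize}
We use coordinates $(\zeta,x)$ on $\widehat B$ near $U$ in which $p(\zeta,x)=\zeta\sigma(x)$. The restriction of $\widehat\E$ to $\{\zeta=0\}$ is $\underline{\widehat\E}$. Its restriction to $\{\zeta=\lambda_j\}$ is $\sigma^*\lambda_j^*\E$, which is locally free on $U$ for large $j$.

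Every complex vector bundle on the sphere $S=\partial\Delta\times\{0\}$ is trivial. Choose a continuous frame of each $\underline\Q_i|_S$, and let $\bar\tau$ be the resulting frame of $\underline\G|_S$. Lift these frames through the surjective bundle maps $S\times W_i\to\underline\Q_i|_S$. We obtain a continuous family of tuples $e^x$, $x\in S$, with $(\sigma(x),e^x)\in\mathcal U$. For small $\lambda\geq0$, evaluating $e^x$ at the point $(\lambda,x)$ defines a frame $\tau_\lambda$ of $\widehat\E$ over $\{\lambda\}\times S$.

For large $j$, parts (1), (4) and (2) of Lemma \ref{kappa} give
$$\deg\tau_{\lambda_j}=\kappa(\underline{\widehat\E},\tau_0)=\kappa(\Gr^{HNS}(\underline{\widehat\E}),\bar\tau)=\kappa(\underline\G,\bar\tau)-\kappa(\underline\T).$$
The sheaf $\underline\G$ is locally free on $U$, so $\kappa(\underline\G,\bar\tau)=\deg\bar\tau$. By parts (2) and (3), $\kappa(\underline\T)=\pm m^{alg}(\underline\Gamma)$. Hence
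\begin{equation}\label{algdeg}
m^{alg}(\underline\Gamma)=|\deg\bar\tau-\deg\tau_{\lambda_j}|.
\end{equation}

On the other hand, consider the frame
$$x\longmapsto\Big(c_{i(a),j}^{-1}\,(e^x_a)^\perp(\lambda_j\sigma(x))\Big)_{1\leq a\leq r}.$$
It differs from $\tau_{\lambda_j}$ by a triangular matrix with positive diagonal, so the two are homotopic. By Proposition \ref{GS}, its image under $P_j$ converges to $\Psi\bar\tau$ uniformly on $S$. Thus $P_j\tau_{\lambda_j}$ is homotopic to $\Psi\bar\tau$ for large $j$. Since $\Psi$ is an isomorphism of vector bundles over all of $\sigma(U)$, it follows that
\begin{equation}\label{andeg}
\deg(P_j|_{\sigma(S)})+\deg\tau_{\lambda_j}=\deg\bar\tau.
\end{equation}
Finally, apply Lemma \ref{slice} to the neighborhood $\{\zeta\sigma(x):x\in U,\ |\zeta-1|\leq\frac12\}$. Together with \eqref{andeg} and \eqref{algdeg}, it gives
$$m^{an}(\underline\Gamma)=|\deg(P_j|_{\sigma(S)})|=m^{alg}(\underline\Gamma).\qedhere$$
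\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} M. F. Atiyah and F. Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology 1 (1962), 25--45.

\bibitem{BS} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein-Hermitian metrics}, in Geometry and analysis on complex manifolds, World Scientific, 1994, 39--50.

\bibitem{BTT} N. Buchdahl, A. Teleman and M. Toma, \emph{A continuity theorem for families of sheaves on complex surfaces}, J. Topol. 10 (2017), 995--1028.

\bibitem{CS1} X. Chen and S. Sun, \emph{Singularities of Hermitian-Yang-Mills connections and Harder-Narasimhan-Seshadri filtrations}, Duke Math. J. 169 (2020), 2629--2695.

\bibitem{CS2} X. Chen and S. Sun, \emph{Analytic tangent cones of admissible Hermitian Yang-Mills connections}, Geom. Topol. 25 (2021), 2061--2108.

\bibitem{CS3} X. Chen and S. Sun, \emph{Algebraic tangent cones of reflexive sheaves}, Int. Math. Res. Not. (2020), no. 24, 10042--10063.

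\bibitem{CS4} X. Chen and S. Sun, \emph{Reflexive sheaves, Hermitian-Yang-Mills connections, and tangent cones}, Invent. Math. 225 (2021), 73--129; arXiv:1912.09561.

\bibitem{Don} S. K. Donaldson, \emph{Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985), 1--26.

\bibitem{DS} S. K. Donaldson and S. Sun, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry, II}, J. Differential Geom. 107 (2017), 327--371.

\bibitem{GR} H. Grauert and R. Remmert, \emph{Bilder und Urbilder analytischer Garben}, Ann. of Math. 68 (1958), 393--443.

\bibitem{GSTW} D. Greb, B. Sibley, M. Toma and R. Wentworth, \emph{Complex algebraic compactifications of the moduli space of Hermitian Yang-Mills connections on a projective manifold}, Geom. Topol. 25 (2021), 1719--1818.

\bibitem{GT} D. Greb and M. Toma, \emph{Compact moduli spaces for slope-semistable sheaves}, Algebr. Geom. 4 (2017), 40--78.

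\bibitem{Hada} Y. Hada, \emph{Optimal algebraic tangent cone of torsion-free sheaves via valuations}, arXiv:2602.01112.

\bibitem{JSW} A. Jacob, H. S\'a Earp and T. Walpuski, \emph{Tangent cones of Hermitian Yang-Mills connections with isolated singularities}, Math. Res. Lett. 25 (2018), 1429--1445.

\bibitem{SW} B. Sibley and R. Wentworth, \emph{Analytic cycles, Bott-Chern forms, and singular sets for the Yang-Mills flow on K\"ahler manifolds}, Adv. Math. 279 (2015), 501--531.

\bibitem{Sim} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem{Tian} G. Tian, \emph{Gauge theory and calibrated geometry, I}, Ann. of Math. 151 (2000), 193--268.

\bibitem{Zhou} K. Zhou, \emph{Algebraic limits of Hermitian-Yang-Mills connections on K\"ahler surfaces}, arXiv:2610.01221.

\end{thebibliography}

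\end{document}
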